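\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}

\title{\bf Uniqueness of radial excited states of the Hartree atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the radial solutions of the restricted Hartree equation
\[
-\Delta\psi-\frac{Z}{|x|}\psi+\Big(\psi^2*\frac1{|x|}\Big)\psi+\mu\psi=0,\qquad \psi\in H^1(\R^3),
\]
the classical mean-field model of the helium atom. For every $k\ge0$, a radial solution with exactly $k$ zeros exists if and only if $0\le\mu<Z^2/(4(k+1)^2)$, and it is unique up to sign. Its mass decreases strictly with $\mu$. In particular, for every mass $N\le Z$ there is exactly one radial state with $k$ nodes. Nodal solutions were constructed by Wolkowisky and by Stuart in the early 1970s, but uniqueness was known only for the ground state and near the bifurcation points. The main step is to show that the electronic repulsion never removes a negative direction of the linearized operator. We do this with explicit test functions and a Pohozaev-type identity between consecutive critical points of the solution.
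\end{abstract}

\section{Introduction}

The subject of this paper is the restricted Hartree equation for an atom of nuclear charge $Z>0$,
\begin{equation}\label{H}
-\Delta\psi-\frac{Z}{|x|}\psi+\Big(\psi^2*\frac1{|x|}\Big)\psi+\mu\psi=0,\qquad \psi\in H^1(\R^3),\quad \mu\in\R .
\end{equation}
Solutions are understood to be real and not identically zero. They are the critical points of the energy
\[
\cH(\psi)=\int_{\R^3}\Big(|\nabla\psi|^2-\frac{Z}{|x|}\psi^2\Big)\dd x+\frac12\iint_{\R^3\times\R^3}\frac{\psi^2(x)\psi^2(x')}{|x-x'|}\dd x\dd x'
\]
at fixed mass $N=\int\psi^2$. We call a positive solution a \emph{ground state}, and a radial solution with exactly $k$ zeros in $r=|x|>0$ a \emph{$k$-node state}. If the convolution term is dropped, \eqref{H} becomes the hydrogen equation. Its $k$-node state is unique up to a factor and occurs at
\[
\mu_k:=\frac{Z^2}{4(k+1)^2}.
\]

Equation \eqref{H} goes back to Hartree \cite{Ha}. For $N=1$ it is, in suitable units, the Hartree--Fock equation for two electrons of opposite spin in one spatial orbital. Thus $Z=2$ describes helium and $Z=1$ the ion $\mathrm H^-$. The same equation governs large bosonic atoms \cite{BeLi}.

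The ground state is well understood. Its existence was studied in \cite{Re,Ba,LS}, among others. It exists precisely when $N$ does not exceed a critical mass between $Z$ and $2Z$, and it is unique because $\rho\mapsto\cH(\sqrt\rho)$ is strictly convex; see \cite{BBL,Li81}.

The existence theory for excited states is also classical. Wolkowisky \cite{Wo} obtained radial solutions with prescribed numbers of nodes by a fixed point argument, and Stuart \cite{St} obtained them by global bifurcation from the hydrogen levels. Stuart, Toland and Williams \cite{STW} treated the borderline case $\mathrm H^-$. Lions \cite{Lions} developed min-max and fixed point methods for \eqref{H} and for the Hartree and Hartree--Fock systems, and Lewin \cite{Le} constructed Hartree--Fock excited states below the ionization threshold. Convexity in $\rho$ does not apply to solutions that change sign, and local bifurcation theory gives uniqueness only for small solutions. To our knowledge, the following question has remained open for every $k\geq1$.

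\medskip
\noindent\textbf{Uniqueness problem.} \emph{Is a $k$-node state of \eqref{H} determined, up to sign, by its eigenvalue $\mu$? Is it determined by its mass $N$?}
\medskip

The corresponding question for the local equation $\Delta u+f(u)=0$ was raised by Berestycki and Lions \cite{BL}. For $f(u)=-u+|u|^{p-1}u$, uniqueness of the positive solution is due to Coffman \cite{Co} in the three-dimensional cubic case and to Kwong \cite{Kw} in general. Sign-changing solutions took much longer. Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGY} treated a class of nonlinearities in low dimensions. Cohen, Li and Schlag \cite{CLS} gave a computer-assisted proof for the first twenty excited states of the cubic equation in $\R^3$. Tang \cite{Ta} then settled all subcritical powers and all numbers of nodes in dimensions $n\ge3$. These results concern a single autonomous second order equation and do not cover \eqref{H}.

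We answer both parts of the uniqueness problem affirmatively. In the physical range of masses the result reads as follows.

\begin{theorem}\label{T1}
Let $0<N\le Z$. For every integer $k\ge0$ there is exactly one $\mu\in\R$ for which \eqref{H} has a $k$-node state of mass $N$, and this state is unique up to sign. Its energy is strictly increasing in $k$.
\end{theorem}

We deduce Theorem \ref{T1} from a description of all radial solutions, including those with $N>Z$ and those at the edge $\mu=0$ of the essential spectrum.

\begin{theorem}\label{T2}
Every radial solution of \eqref{H} is a $k$-node state for some $k\ge0$. For each $k\ge 0$ the following hold.
\begin{itemize}
\item[(i)] A $k$-node state exists if and only if $0\le\mu<\mu_k$. For each such $\mu$ it is unique up to sign. We write $\psi_{k,\mu}$ for the one that is positive at the origin.
\item[(ii)] On real radial functions in $H^1(\R^3)$, the Hessian of $\cH(\psi)+\mu\int\psi^2$ at $\psi_{k,\mu}$ has trivial kernel and Morse index $k$. The same is true of its restriction to the functions that are $L^2$-orthogonal to $\psi_{k,\mu}$.
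\item[(iii)] The map $\mu\mapsto\psi_{k,\mu}\in H^1(\R^3)$ is continuous on $[0,\mu_k)$, is real analytic on $(0,\mu_k)$, and tends to zero as $\mu\uparrow\mu_k$. The mass $N_k(\mu)=\int\psi_{k,\mu}^2$ satisfies $N_k'(\mu)<0$ on $(0,\mu_k)$.
\item[(iv)] Let $N_k^*=N_k(0)$. Up to sign, there is exactly one $k$-node state of mass $N$ if $0<N\le N_k^*$, and there is none if $N>N_k^*$. Moreover $Z<N_k^*<2Z$, and
\[
N_k^*-Z<\Big(\frac{12}{\pi^2k^2}\Big)^{1/3}Z\qquad\text{for }k\ge1 .
\]
Hence there are infinitely many radial solutions of mass $N>0$ if and only if $N\le Z$.
\end{itemize}
\end{theorem}

The case $k=0$ is known, and so is much of the existence assertion, as described above. We include them because the proof gives them at no extra cost. We make no claim about nonradial solutions or nonradial perturbations.

For a local equation, uniqueness is proved by counting the zeros of the derivative of the solution with respect to its initial value. For \eqref{H} the shooting problem has two parameters and the linearized system is of fourth order, so Sturm's theory is not available. The sign of the interaction is also unfavourable. The Hessian at a $k$-node state is the sum of a Schr\"odinger form with $k$ negative radial directions and a positive Coulomb form. We must show that the second term, which is not small, leaves $k$ negative directions.

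Following Tang \cite{Ta}, we cut the half-line at the critical points of the solution into $k$ phases and a tail, and we pass an inequality from one phase to the next by means of Pohozaev-type functions. Here the inequality is one between quadratic forms. Our test functions are multiples of $r\psi'$ on each phase and a multiple of $\psi'$ on the tail. The generators of dilations and translations are standard comparison functions for local equations \cite{Kw}, and truncated derivatives have been used to bound Morse indices \cite{AP}. The new point is the treatment of the Coulomb term, which couples all the pieces. The identity \eqref{key} bounds the contribution of each phase by a difference of two boundary terms. These telescope, and the last one absorbs the contribution of the tail. Uniqueness then follows by continuation in $\mu$ to the hydrogen level.

Section \ref{S2} contains the basic properties of radial solutions, a compactness lemma and the positivity of a Pohozaev-type function. Section \ref{S3} contains the analysis of the Hessian and the proofs of both theorems.

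\section{Preliminaries}\label{S2}

Unless limits are shown, integrals and Lebesgue norms are taken over $(0,\infty)$ with respect to $\mathrm dr$. We write $H^1_0=H^1_0(0,\infty)$ and often use the inequalities $\|\eta/r\|_2\le2\|\eta'\|_2$ and $\eta(r)^2\le r\|\eta'\|_2^2$, valid when $\eta(0)=0$. Put
\[
\Phi[f](r)=\int\frac{f(s)}{\max\{r,s\}}\dd s,\qquad D(f,g)=\int\Phi[f]\,g .
\]
Since $1/\max\{r,s\}=\int_{\max\{r,s\}}^\infty\tau^{-2}\dd\tau$, we have
\begin{equation}\label{D}
D(f,f)=\int\frac1{r^2}\Big(\int_0^rf\Big)^2\dd r,\qquad |D(f,g)|\le\|f\|_1\,\|g/r\|_1 .
\end{equation}

\subsection{Basic properties of radial solutions}

For radial $\psi$ let $u=\sqrt{4\pi}\,\psi$ and $y=ru$. Then $y\in H^1_0$ and $N=\int y^2$. By Newton's theorem, \eqref{H} is equivalent to
\begin{equation}\label{F}
F(y,\mu):=-y''-\frac Zr\,y+\Phi[y^2]\,y+\mu y=0 .
\end{equation}
We use the words ``solution'' and ``$k$-node state'' for $y$ as well. Define
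\[
U=\frac Zr-\Phi[y^2]-\mu,\qquad W=rU,\qquad Q(r)=Z-\int_0^ry^2,\qquad J(r)=\int_r^\infty\frac{y^2(s)}{s}\dd s .
\]
Thus $Q(r)$ is the net charge inside the sphere of radius $r$. We have
\begin{equation}\label{ode}
y''+Uy=0,\qquad (r^2u')'+r^2Uu=0,\qquad U'=-\frac Q{r^2},\qquad Q'=-r^2u^2,
\end{equation}
and
\begin{equation}\label{W}
W=Q-r(J+\mu),\qquad W(0)=Z,\qquad W'=-(J+\mu),\qquad W''=\frac{y^2}r .
\end{equation}

For $a\in C[0,\infty)$, the problem $w''+aw/r=0$, $w(0)=0$, $w'(0)=\alpha$ is the Volterra equation $w'(r)=\alpha-\int_0^r a(s)w(s)s^{-1}\dd s$, in which $|w(s)/s|\le\max_{[0,s]}|w'|$. By iteration and Gronwall's inequality it has a unique $C^1$ solution. This solution depends continuously in $C^1_{\rm loc}[0,\infty)$ on $a\in C_{\rm loc}[0,\infty)$.

A solution $y$ of \eqref{F} has $y''=-Wy/r\in L^2_{\rm loc}[0,\infty)$, so it belongs to $C^1[0,\infty)$. Hence $u(0)=y'(0)\ne0$, and all zeros of $y$ are simple. Since $r^2u'=ry'-y$ vanishes at the origin, \eqref{ode} gives $u\in C^1[0,\infty)$ and $u'(0)=-Zu(0)/2$.

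\begin{lemma}\label{Lbasic}
Let $y$ be a solution of \eqref{F}. Then $\mu\ge0$, and $N>Z$ if $\mu=0$. The function $W$ is strictly decreasing and has exactly one zero $r_*$. On $[r_*,\infty)$ we have $yy'<0$.
\end{lemma}

\begin{proof}
Suppose $\mu<0$. Then $U\to|\mu|$ and $U'=O(r^{-2})$ at infinity. For large $r$ the function $E=y'^2+Uy^2$ is positive, and $|E'|=|U'|y^2\le E|U'|/U$. So $E$ has a positive limit, which contradicts $y\in H^1_0$.

Suppose $\mu=0$ and $N\le Z$. Then $Q>0$, so $U$ decreases to zero and is positive. The positive function $y^2+y'^2/U$ has derivative $-U'y'^2/U^2\ge0$. As $y\to0$ at infinity, $y$ cannot have arbitrarily large critical points. Thus $|y|$ is eventually positive, decreasing and concave, which is impossible.

Now \eqref{W} shows that $W$ decreases strictly from $Z$ to $-\infty$ if $\mu>0$, and to $Z-N<0$ if $\mu=0$. On $(r_*,\infty)$ we have $(yy')'=y'^2-Uy^2>0$. Since $yy'$ is integrable, it increases to zero there.
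\end{proof}

\begin{lemma}\label{Lcrit}
A solution $y$ has finitely many positive zeros $z_1<\dots<z_k$, and $\mu<\mu_k$. The function $u$ has exactly $k$ critical points $c_1,\dots,c_k$ in $(0,\infty)$, and
\[
c_0:=0<z_1<c_1<z_2<\dots<z_k<c_k<r_* .
\]
Moreover,
\begin{equation}\label{signs}
U>0\quad\text{and}\quad Q>rJ>0\qquad\text{on }(0,r_*).
\end{equation}
\end{lemma}

\begin{proof}
The zeros of $y$ are simple and lie in $[0,r_*)$, so there are finitely many. Formula \eqref{W} gives \eqref{signs}. We have $uu'<0$ near the origin, and $r^2uu'=yy'-y^2/r<0$ on $[r_*,\infty)$. In $(0,r_*)$ every critical point of $u$ is a strict local maximum of $|u|$, because $U>0$. This gives the number and the position of the critical points.

The restrictions of $y$ to its nodal intervals span a subspace of $H_0^1$ of dimension $k+1$. Every nonzero $\eta$ in it satisfies
\[
\int\Big(\eta'^2-\frac Zr\eta^2\Big)=-\int\big(\mu+\Phi[y^2]\big)\eta^2<-\mu\int\eta^2 .
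\]
The $(k+1)$-st Dirichlet eigenvalue of $-\mathrm d^2/\mathrm dr^2-Z/r$ is $-\mu_k$. The min-max principle therefore gives $\mu<\mu_k$.
\end{proof}

\subsection{Decay at infinity, mass bounds and compactness}

\begin{lemma}\label{Ldecay}
Let $y$ be a solution, and let $\delta,R>0$ satisfy $W(R)\le-\delta$ and $\delta R\ge1$. Then
\begin{equation}\label{decay}
|y'(r+1)|\le|y(r)|\le|y(R)|\,e^{\sqrt{\delta R}-\sqrt{\delta r}}\qquad\text{for }r\ge R .
\end{equation}
\end{lemma}

\begin{proof}
On $[R,\infty)$ the function $|y|$ is positive and decreasing, and $|y|''\ge(\delta/r)|y|$. Convexity gives the first inequality. The function $g=e^{-\sqrt{\delta r}}$ satisfies $g''=\frac{\delta}{4r}\big(1+(\delta r)^{-1/2}\big)g\le(\delta/r)g$ there. The maximum principle gives the second inequality.
\end{proof}

By Lemma \ref{Lbasic}, such $\delta$ and $R$ exist for every solution. Hence $u,u',u''$ and $J$ decay faster than any power of $r$. This justifies all integrations by parts at infinity below.

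The first bound in the next lemma is obtained by the well-known argument of Benguria and Lieb; see \cite{Li81,Li84}.

\begin{lemma}\label{Lmass}
Every solution has $N<2Z$. A $k$-node state with $\mu=0$ and $k\ge1$ satisfies $(N-Z)^3<12Z^3/(\pi^2k^2)$.
\end{lemma}

\begin{proof}
Multiply the equation by $ry$, integrate, and symmetrize the double integral:
\[
0<\int ry'^2=\int Wy^2\le ZN-\iint\frac{r+s}{2\max\{r,s\}}\,y^2(r)y^2(s)\dd r\dd s\le ZN-\frac{N^2}2 .
\]

Now let $\mu=0$, $\sigma=N-Z$ and $x=r-r_*$. Then $W+\sigma$ and $W'$ decay rapidly, and $(y^2)''\ge-2Uy^2=-2WW''$. Multiplying by $x^2/2$ and integrating over $(r_*,\infty)$, we get
\[
N\ge-\int_{r_*}^\infty x^2WW''=\int_{r_*}^\infty\big(x^2W'^2+2xWW'\big)\ge\int_{r_*}^\infty(\sigma^2-W^2).
\]
On this interval $|W|\le\sigma$ and $|W'|\le J(r_*)=Q(r_*)/r_*\le Z/r_*$. The last integral is therefore at least $2\sigma^3r_*/(3Z)$. As $N<2Z$, we obtain $Zr_*<3Z^3/\sigma^3$.

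The function $w=r^{1/4}\sin(2\sqrt{Zr})$ solves $w''+\big(\frac Zr+\frac3{16r^2}\big)w=0$, and $y'w-yw'\to0$ at the origin. Since $U<Z/r$, Sturm's comparison theorem gives a zero of $w$ in each of the $k$ intervals $(0,z_1),\dots,(z_{k-1},z_k)$. Hence $2\sqrt{Zr_*}>k\pi$, and the second bound follows.
\end{proof}

\begin{lemma}\label{Lcomp}
Let $y_j$ be solutions of \eqref{F} with parameters $\nu_j\to\mu\in[0,\infty)$. Along a subsequence, $y_j$ converges weakly in $H^1_0$ and in $C^1_{\rm loc}[0,\infty)$ to some $y$ with $F(y,\mu)=0$, and one of the following holds.
\begin{itemize}
\item[(a)] $y\ne0$, $y_j\to y$ in $H^1_0$, and $y_j$ has as many zeros as $y$ for large $j$.
\item[(b)] $y_j\to0$ in $H^1_0$, $\mu=\mu_l$ for some $l\geq 0$, and $y_j$ is an $l$-node state for large $j$.
\item[(c)] $y=0$, $\mu=0$, and the number of zeros of $y_j$ tends to infinity.
\end{itemize}
\end{lemma}

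\begin{proof}
We have $\|y_j\|_2^2<2Z$ and $\|y_j'\|_2^2\le Z\int y_j^2/r\le2Z\|y_j\|_2\|y_j'\|_2$. So $y_j$ is bounded in $H^1_0$ and, by the equation, in $H^2_{\rm loc}[0,\infty)$. This gives a subsequence converging as stated. Since $y_j^2/r$ is uniformly bounded and $\int_R^\infty y_j^2/r\le2Z/R$, we have $\int|y_j^2-y^2|/r\to0$. Thus $\Phi[y_j^2]\to\Phi[y^2]$ uniformly. It follows that $F(y,\mu)=0$ and that $W_j\to W:=Z-r\Phi[y^2]-\mu r$ locally uniformly on $[0,\infty)$.

If $y\ne0$ or $\mu>0$, there are $\delta,R>0$ with $\delta R\ge1$ and $W(R)<-\delta$. For large $j$, the function $y_j$ then has no zero in $[R,\infty)$ and satisfies \eqref{decay} with these constants. Hence $y_j\to y$ in $H^1_0$. If $y\ne0$, its zeros are simple and lie in $[0,R)$, so convergence in $C^1[0,R]$ gives (a).

If $y=0$, then $y_j/y_j'(0)$ converges in $C^1_{\rm loc}[0,\infty)$ to the solution $w$ of
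\[
w''+\Big(\frac Zr-\mu\Big)w=0,\qquad w(0)=0,\quad w'(0)=1 .
\]
For $\mu=0$ this function has infinitely many simple zeros, which gives (c). For $\mu>0$ it inherits \eqref{decay}, so it is a hydrogen eigenfunction. Then $\mu=\mu_l$ for some $l$, and $w$ has $l$ positive zeros, all smaller than $Z/\mu<R$. This gives (b).
\end{proof}

\subsection{A Pohozaev-type function}

For a solution of \eqref{F} define
\begin{equation}\label{P}
P=\frac12Q^2-r^4\big(u'^2+Uu^2\big).
\end{equation}

\begin{lemma}\label{LP}
If $y$ is a $k$-node state with $k\ge1$, then $P>0$ on $(0,c_k]$.
\end{lemma}

\begin{proof}
From \eqref{ode} we find $P'=-4r^3Uu^2$. By \eqref{signs} it suffices to prove $P(c)>0$ for $c=c_k$. The function $E=y'^2+Uy^2$ tends to zero at infinity and satisfies $E'=-Qy^2/r^2$. Since $Q'=-y^2$ and $Q(c)>0$,
\[
c^2E(c)\le\int_c^\infty \max\{Q,0\}\,y^2\le\frac12Q(c)^2 .
\]
As $u'(c)=0$ and $y'(c)=u(c)\neq0$, we obtain $P(c)=\frac12Q(c)^2-c^2E(c)+c^2u(c)^2>0$.
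\end{proof}

\section{Proof of the main results}\label{S3}

For $\nu\ge0$ let $X_\nu$ be the Hilbert space of all $\eta\in H^1_{\rm loc}[0,\infty)$ with $\eta(0)=0$ and
\[
\|\eta\|_{X_\nu}^2=\int\Big(\eta'^2+\frac{\eta^2}r+\nu\eta^2\Big)<\infty .
\]
For $\nu>0$ this is $H^1_0$ with an equivalent norm, whereas $X_0$ is larger. In all cases $C_c^\infty(0,\infty)$ is dense.

In Sections \ref{S31} and \ref{S32} we fix a $k$-node state $y$ with parameter $\mu\ge0$. The linearization of \eqref{F} and its quadratic form are
\[
L\eta=-\eta''-U\eta+2\Phi[y\eta]\,y,\qquad \A(\eta)=\int\big(\eta'^2-U\eta^2\big)+2D(y\eta,y\eta).
\]
The form $\A$ is half of the Hessian in Theorem \ref{T2}(ii), and we write $\A(\cdot,\cdot)$ for the associated bilinear form. We have $|U|\le 3Z/r+\mu$ and
\begin{equation}\label{b}
\|y\eta\|_1\le b\,\|\eta\|_{X_0},\qquad b:=\|r^{1/2}y\|_2<\infty .
\end{equation}
Together with \eqref{D}, this shows that $L:X_\mu\to X_\mu^*$ is bounded.

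\subsection{The analysis of the phases and the tail}\label{S31}

The central result of the paper is the following.

\begin{proposition}\label{Pneg}
There is a subspace $V\subset H^1_0$ of dimension $k$ such that $\int y\eta=0$ and $\A(\eta)<0$ for all $\eta\in V\setminus\{0\}$.
\end{proposition}

For $k=0$ there is nothing to prove, so let $k\ge1$. Given real numbers $\xi_1,\dots,\xi_{k+1}$, put $\eta=r\zeta$, where
\begin{equation}\label{test}
\zeta=\xi_i\,ru'\quad\text{on }[c_{i-1},c_i],\ \ 1\le i\le k,\qquad\qquad \zeta=\xi_{k+1}\,u'\quad\text{on }[c_k,\infty).
\end{equation}
The function $\zeta$ vanishes at $c_0,\dots,c_k$ and decays rapidly together with its derivative. It is Lipschitz up to the origin because $(ru')'=-u'-Wu$. Hence $\eta\in H^1_0$. Let
\[
q(r)=2\int_0^ry\eta=2\int_0^rs^2u\zeta\dd s .
\]
By \eqref{D}, with $c_{k+1}=\infty$,
\begin{equation}\label{split}
2\A(\eta)=\sum_{i=1}^{k+1}A_i,\qquad A_i:=\int_{c_{i-1}}^{c_i}\Big(2r^2\big(\zeta'^2-U\zeta^2\big)+\frac{q^2}{r^2}\Big)\dd r .
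\end{equation}
We estimate the $A_i$ in terms of the numbers
\begin{equation}\label{Gi}
G_0=0,\qquad G_i=\frac{Q(c_i)\,q(c_i)^2}{c_i^4\,u(c_i)^2},\quad 1\le i\le k .
\end{equation}

\begin{lemma}\label{Lphase}
For $1\le i\le k$ we have $A_i\le G_{i-1}-G_i$. The inequality is strict if $\xi_i\ne0$.
\end{lemma}

\begin{proof}
Write $I=(c_{i-1},c_i)$ and $\xi=\xi_i$. On $I$ we have $u'\neq0$, and $U,Q,P>0$ by \eqref{signs} and Lemma \ref{LP}. Define
\[
\lambda=\frac{Q}{rU}=-\frac{rU'}{U},\qquad n=\frac{u'^2}U,\qquad m=u^2+n>0 .
\]
From \eqref{ode} we obtain
\begin{equation}\label{der}
r\lambda'=\lambda^2-\lambda-\frac{r^2u^2}U,\qquad n'=-2uu'+\frac{(\lambda-4)n}r,\qquad (r^4m)'=r^3\big(4u^2+\lambda n\big).
\end{equation}
If $i=1$, then as $r\to0$ we have $\lambda\to1$, $n=O(r)$, $m\to u(0)^2$ and $q=O(r^4)$.

\smallskip
\emph{Step 1. The local part of $A_i$.} The function $\zeta=\xi ru'$ satisfies
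\[
-r^{-2}(r^2\zeta')'-U\zeta=\xi(2U+rU')u=\xi(2-\lambda)Uu .
\]
Also $(r^4u'^2)'=-2r^4Uuu'$. We integrate by parts twice. The boundary terms vanish because $ru'=0$ at both ends of $I$. Using the first formula in \eqref{der}, we get
\begin{align}
\int_I2r^2\big(\zeta'^2-U\zeta^2\big)
&=\xi^2\int_I\frac{\lambda-2}r\,(r^4u'^2)'=-\xi^2\int_Ir^2u'^2\,(r\lambda'-\lambda+2)\notag\\
&=\xi^2\int_I\Big(r^4nu^2-r^2u'^2\big[(\lambda-1)^2+1\big]\Big).\label{local}
\end{align}

\smallskip
\emph{Step 2. The auxiliary function.} Set
\[
t=\frac{q+\xi r^3n}{r^3m},\qquad G=r^2Q\,m\,t^2=\frac{Q\,(r^3mt)^2}{r^4m}.
\]
Since $n$ vanishes at $c_1,\dots,c_k$, and $t=O(r)$ at the origin when $i=1$, the function $G$ takes the values $G_{i-1}$ and $G_i$ at the ends of $I$. From $q'=2\xi r^3uu'$ and \eqref{der},
\[
(r^3mt)'=\xi(\lambda-1)r^2n .
\]
We now use $Q'=-r^2u^2$, the last formula in \eqref{der}, and $rQn=\lambda r^2u'^2$. This gives
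\begin{equation}\label{Gprime}
G'=-r^4u^2mt^2+r^2u'^2\big[2\lambda(\lambda-1)\xi t-\lambda^2t^2\big]-4rQu^2t^2 .
\end{equation}

\smallskip
\emph{Step 3. Completing the squares.} Add the integrand in \eqref{local}, the term $q^2/r^2=r^4(mt-n\xi)^2$, and \eqref{Gprime}. Since $m=u^2+n$, the terms with the factor $r^4$ combine into
\[
r^4\big[nu^2\xi^2+(mt-n\xi)^2-u^2mt^2\big]=r^4mn\,(t-\xi)^2 .
\]
The terms with the factor $r^2u'^2$ combine into
\[
-r^2u'^2\Big[\big(\lambda(t-\xi)+\xi\big)^2+\xi^2\Big]
=-\frac{r^2u'^2}2\Big[\lambda^2(t-\xi)^2+\big(\lambda(t-\xi)+2\xi\big)^2\Big].
\]
Finally, $\frac12\lambda^2r^2u'^2-r^4mn=Pu'^2/U^2$ by \eqref{P}. Integrating over $I$, we arrive at the identity
\begin{equation}\label{key}
A_i+G_i-G_{i-1}=-\int_I\Big[\frac{Pu'^2}{U^2}(t-\xi)^2+\frac{r^2u'^2}2\big(\lambda(t-\xi)+2\xi\big)^2+4rQu^2t^2\Big]\dd r .
\end{equation}
All three terms in the bracket are nonnegative. If the integral vanishes, the first term forces $t\equiv\xi$ on $I$, and then the second forces $\xi=0$.
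\end{proof}

On the tail $U$ changes sign, so a different argument is needed.

\begin{lemma}\label{Ltail}
Given $\xi_1,\dots,\xi_k$, there is exactly one $\xi_{k+1}$ for which $\int y\eta=0$, and it depends linearly on $\xi_1,\dots,\xi_k$. For this choice, $A_{k+1}\le G_k$.
\end{lemma}

\begin{proof}
Write $c=c_k$ and $\xi=\xi_{k+1}$. An integration by parts gives $-2\int_r^\infty s^2uu'\dd s=r^2u^2+2J>0$. So the condition $q(\infty)=0$ means $\xi=q(c)/\big(c^2u(c)^2+2J(c)\big)$, and then
\begin{equation}\label{qtail}
q=\xi\,(r^2u^2+2J)\qquad\text{on }[c,\infty).
\end{equation}
Differentiating the equation for $u$ gives $-(r^2u'')'-r^2Uu'=-2u'-Qu$. Since $u'(c)=0$,
\[
\int_c^\infty2r^2\big(u''^2-Uu'^2\big)=-4\int_c^\infty u'^2-\int_c^\infty Q\,(u^2)'\le Q(c)u(c)^2-\int_c^\infty r^2u^4 .
\]
Next, $J'=-ru^2$ implies $4u^2J=-2(J^2)'/r$. As $J$ is decreasing,
\[
\int_c^\infty\frac{(r^2u^2+2J)^2}{r^2}=\int_c^\infty r^2u^4+\frac{2J(c)^2}c+2\int_c^\infty\frac{J^2}{r^2}\le\int_c^\infty r^2u^4+\frac{4J(c)^2}c .
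\]
We add the two estimates and use $cJ(c)<Q(c)$ from \eqref{signs}. With all functions evaluated at $c$,
\[
A_{k+1}\le\xi^2\Big(Qu^2+\frac{4J^2}c\Big)\le\xi^2Q\Big(u^2+\frac{4J}{c^2}\Big)\le\xi^2Q\,\frac{(c^2u^2+2J)^2}{c^4u^2}.
\]
By \eqref{Gi} and \eqref{qtail}, the right-hand side equals $G_k$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Pneg}]
Let $V$ consist of the functions $\eta=r\zeta$ given by \eqref{test}, with $\xi_{k+1}$ chosen as in Lemma \ref{Ltail}. Then $\dim V=k$ and $V$ is orthogonal to $y$. If $(\xi_1,\dots,\xi_k)\ne0$, then \eqref{split} and Lemmas \ref{Lphase} and \ref{Ltail} give
\[
2\A(\eta)<\sum_{i=1}^k(G_{i-1}-G_i)+G_k=0 .\qedhere
\]
\end{proof}

\subsection{Nondegeneracy and local continuation}\label{S32}

\begin{proposition}\label{Pnd}
The following hold.
\begin{itemize}
\item[(i)] If $\eta\in X_\mu\setminus\{0\}$ and $\A(\eta,\varphi)=0$ for all $\varphi\in V$, then $\A(\eta)>0$.
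\item[(ii)] On every subspace of $X_\mu$ that contains $V$, the form $\A$ has trivial kernel and Morse index $k$.
\item[(iii)] The operator $L:X_\mu\to X_\mu^*$ is an isomorphism.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Y=\{\eta\in X_\mu:\eta(z_1)=\dots=\eta(z_k)=0\}$, a closed subspace of codimension $k$. Smooth functions with compact support in $\{y\ne0\}$ are dense in $Y$. For such functions,
\[
\int\big(\eta'^2-U\eta^2\big)=\int y^2\big((\eta/y)'\big)^2\ge0 .
\]
By \eqref{D}, $D(y\eta,y\eta)>0$ whenever $\eta\ne0$. Hence $\A>0$ on $Y\setminus\{0\}$. By Proposition \ref{Pneg}, $V\cap Y=\{0\}$, so $X_\mu=V\oplus Y$. It also follows that the Morse index is $k$ on every subspace containing $V$.

Let $\eta$ be as in (i) and write $\eta=\eta_-+\eta_+$ with $\eta_-\in V$, $\eta_+\in Y$. Then
\[
\A(\eta)=\A(\eta,\eta-2\eta_-)=\A(\eta_+)-\A(\eta_-)>0 .
\]
This proves (i), and the assertion about the kernel in (ii) follows from it.

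There are $\delta\in(0,1)$ and $R>0$ such that $-U\ge\delta(\mu+1/r)$ on $[R,\infty)$. For $\mu>0$ this holds because $U\to-\mu$, and for $\mu=0$ it follows from Lemma \ref{Lbasic}. Hence, for some $C>0$,
\begin{equation}\label{Gard}
\A(\eta)+C\int_0^R\frac{\eta^2}r\ge\delta\,\|\eta\|_{X_\mu}^2 .
\end{equation}
By dominated convergence, $\int_0^R\eta_j^2/r\to0$ whenever $\eta_j\rightharpoonup0$ in $X_\mu$. So $L$ is a compact perturbation of an isomorphism. It is injective by (ii), and (iii) follows.
\end{proof}

For $\mu>0$ the implicit function theorem now applies. At $\mu=0$ it does not apply directly, because $F$ is not defined on all of $X_0$. The next lemma replaces it.

\begin{lemma}\label{Lzero}
Suppose $\mu=0$. For all small $\nu>0$ there is $y_\nu\in H^1_0$ with $F(y_\nu,\nu)=0$ and $\|y_\nu-y\|_{H^1}=O(\nu^{1/2})$.
\end{lemma}

\begin{proof}
Adding $\nu\|\eta\|_2^2$ to \eqref{Gard}, we get
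\begin{equation}\label{Gard2}
\langle(L+\nu)\eta,\eta\rangle+C\int_0^R\frac{\eta^2}r\ge\delta\,\|\eta\|_{X_\nu}^2 .
\end{equation}
So $L+\nu:X_\nu\to X_\nu^*$ is a Fredholm operator of index zero. We claim that for small $\nu>0$ it has an inverse of norm at most $C_0$, with $C_0$ independent of $\nu$. Otherwise there are $\nu_j\downarrow0$ and $\eta_j$ with $\|\eta_j\|_{X_{\nu_j}}=1$ and $\|(L+\nu_j)\eta_j\|_{X_{\nu_j}^*}\to0$. A subsequence converges weakly in $X_0$ to some $\eta$. Testing with $C_c^\infty(0,\infty)$ gives $L\eta=0$, so $\eta=0$ by Proposition \ref{Pnd}. The left-hand side of \eqref{Gard2} then tends to zero along the subsequence, a contradiction.

We have $F(y+\eta,\nu)=(L+\nu)\eta+\nu y+\mathcal R(\eta)$, where
\[
\mathcal R(\eta)=2\Phi[y\eta]\,\eta+\Phi[\eta^2]\,y+\Phi[\eta^2]\,\eta .
\]
From \eqref{D}, \eqref{b} and $\|\eta\|_2\le\nu^{-1/2}\|\eta\|_{X_\nu}$ we obtain $\|y\|_{X_\nu^*}\le b$ and
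\begin{gather*}
\|\Phi[y\eta_1]\eta_2\|_{X_\nu^*}+\|\Phi[\eta_1\eta_2]y\|_{X_\nu^*}\le2b\,\|\eta_1\|_{X_\nu}\|\eta_2\|_{X_\nu},\\
\|\Phi[\eta_1\eta_2]\eta_3\|_{X_\nu^*}\le\nu^{-1}\|\eta_1\|_{X_\nu}\|\eta_2\|_{X_\nu}\|\eta_3\|_{X_\nu}.
\end{gather*}
On the ball $\|\eta\|_{X_\nu}\le2C_0b\nu$, the map $\mathcal R$ therefore has size $O(\nu^2)$ and Lipschitz constant $O(\nu)$. For small $\nu$, the map $\eta\mapsto-(L+\nu)^{-1}(\nu y+\mathcal R(\eta))$ is a contraction of this ball into itself. Its fixed point $\eta_\nu$ satisfies $\|\eta_\nu\|_{H^1}=O(\nu^{1/2})$, and we take $y_\nu=y+\eta_\nu$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Let $\cS_k(\mu)$ be the set of $k$-node states of \eqref{F} with $y'(0)>0$. Let $e_k$ be an $L^2$-normalized eigenfunction of $-\mathrm d^2/\mathrm dr^2-Z/r$ for the simple eigenvalue $-\mu_k$. By \eqref{D}, $F:H^1_0\times\R\to H^{-1}$ is a continuous polynomial map, and hence is real analytic.

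\begin{proof}[\bf Proof of Theorem \ref{T2}]
By Lemmas \ref{Lbasic} and \ref{Lcrit}, every solution has finitely many zeros, and $\cS_k(\mu)$ is empty unless $0\le\mu<\mu_k$. Part (ii) is Proposition \ref{Pnd}(ii), applied to $H^1_0$ and to $\{\eta\in H_0^1:\int y\eta=0\}$. We prove the rest in four steps.

\smallskip
\emph{Step 1. The number of solutions is constant on $(0,\mu_k)$.} Consider
\[
\Sigma=\{(y,\mu):0<\mu<\mu_k,\ y\in\cS_k(\mu)\}\subset H^1_0\times\R .
\]
For a sequence in $\Sigma$ whose parameters converge in $(0,\mu_k)$, only alternative (a) of Lemma \ref{Lcomp} is possible. So the projection $\Sigma\to(0,\mu_k)$ is proper. By Proposition \ref{Pnd}(iii) and the implicit function theorem, the zeros of $F$ near a point of $\Sigma$ form an analytic graph over $\mu$. By Lemma \ref{Lcomp}(a), this graph lies in $\Sigma$ near the given point. The projection is thus a proper local homeomorphism, and $\#\cS_k(\mu)$ is finite and constant on $(0,\mu_k)$.

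\smallskip
\emph{Step 2. This number is one.} Since $\cS_k(\mu_k)$ is empty, Lemma \ref{Lcomp} shows that the elements of $\cS_k(\mu)$ tend to zero in $H^1_0$ as $\mu\uparrow\mu_k$. The operator $F_y(0,\mu_k)$ is symmetric and Fredholm of index zero, with kernel $\R e_k$. The vector $F_{y\mu}(0,\mu_k)e_k=e_k$ is not in its range. By the Crandall--Rabinowitz theorem \cite{CR}, the nontrivial zeros of $F$ near $(0,\mu_k)$ form a single smooth curve
\[
\big(s(e_k+w(s)),\,\mu(s)\big),\quad 0<|s|<\varepsilon,\qquad w(0)=0,\quad \mu(0)=\mu_k,\quad \int w(s)e_k=0 .
\]
Testing \eqref{F} with $e_k$ gives $\mu(s)=\mu_k-s^2\beta(s)$, where $\beta$ is smooth and $\beta(0)=D(e_k^2,e_k^2)>0$. Hence each $\mu$ slightly below $\mu_k$ carries exactly two small solutions. They are opposite because $F$ is odd in $y$, and they are $k$-node states by Lemma \ref{Lcomp}(b). With Step 1, this shows that $\cS_k(\mu)=\{y_{k,\mu}\}$ for all $\mu\in(0,\mu_k)$. The function $y_{k,\mu}$ is analytic in $\mu$ and tends to zero as $\mu\uparrow\mu_k$.

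\smallskip
\emph{Step 3. The endpoint $\mu=0$.} Apply Lemma \ref{Lcomp} to $y_{k,\nu_j}$ with $\nu_j\downarrow0$. Only (a) can occur, so $\cS_k(0)$ is not empty. Now let $y$ be any element of $\cS_k(0)$. By Lemma \ref{Lcomp}(a), the solutions $y_\nu$ of Lemma \ref{Lzero} belong to $\cS_k(\nu)$ for small $\nu$. Therefore $y_\nu=y_{k,\nu}$, and $y=\lim_{\nu\downarrow0}y_{k,\nu}$ in $H^1_0$. This proves both uniqueness and continuity at $\mu=0$, and completes (i).

\smallskip
\emph{Step 4. Monotonicity of the mass.} Let $0<\mu<\mu_k$, $y=y_{k,\mu}$ and $v=\partial_\mu y_{k,\mu}$. Differentiating \eqref{F} gives $Lv=-y$. So $v\ne0$, and $\A(v,\varphi)=-\int y\varphi=0$ for all $\varphi\in V$. By Proposition \ref{Pnd}(i),
\[
N_k'(\mu)=2\int yv=-2\A(v)<0 .
\]
This completes (iii). Consequently $N_k$ maps $[0,\mu_k)$ bijectively onto $(0,N_k^*]$. Lemmas \ref{Lbasic} and \ref{Lmass} give the bounds on $N_k^*$, and (iv) follows.
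\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Existence and uniqueness follow from Theorem \ref{T2}(iv). The corresponding $\mu$ is positive because $N\le Z<N_k^*$. It remains to order the energies.

We use Clark's theorem \cite{Cl} in the following form; see also \cite[Chapter 9]{Ra}. Let $\mathcal I$ be an even $C^1$ functional on a Banach space, with $\mathcal I(0)=0$, which is bounded below and satisfies the Palais--Smale condition. Suppose that $\mathcal I<0$ on a sphere centred at the origin of some $K$-dimensional subspace. Then $\mathcal I$ has either infinitely many critical points or at least $K$ distinct negative critical values.

For $\mu>0$ and $M(r)=\int_0^ry^2$, formula \eqref{D} gives
\[
\mathcal I_\mu(y):=\cH(\psi)+\mu\int_{\R^3}\psi^2\dd x=\|y'\|_2^2+\mu\|y\|_2^2+\int\frac{\frac12M^2-ZM}{r^2}\dd r .
\]
We use $M\le\frac12r^2\|y'\|_2^2$ for $r<1/Z$ and $\frac12M^2-ZM\ge-\frac12Z^2$ for $r>1/Z$. This yields
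\[
\mathcal I_\mu(y)\ge\tfrac12\|y'\|_2^2+\mu\|y\|_2^2-\tfrac12Z^3 .
\]
So a Palais--Smale sequence has a subsequence $y_j\rightharpoonup y$ in $H_0^1$, and $\int(y_j-y)^2/r\to0$. Since $\int M^2/r^2$ is a convex function of $y$,
\[
\|y_j'-y'\|_2^2+\mu\|y_j-y\|_2^2\le\langle F(y_j,\mu)-F(y,\mu),y_j-y\rangle+Z\int\frac{(y_j-y)^2}r\to0 .
\]
Thus the Palais--Smale condition holds.

Define $d_k(\mu)=\mathcal I_\mu(y_{k,\mu})$ for $0<\mu<\mu_k$, and extend $d_k$ and $N_k$ by zero for $\mu\ge\mu_k$. Then $d_k'=N_k$. So $d_k$ is concave on $(0,\infty)$ and negative on $(0,\mu_k)$.

Let $K$ be the number of levels $\mu_l$ above $\mu$. Then $\mathcal I_\mu<0$ on small spheres in the span of $e_0,\dots,e_{K-1}$. By Theorem \ref{T2}, the only nonzero critical points of $\mathcal I_\mu$ are $\pm y_{l,\mu}$ with $l<K$. Clark's theorem shows that $d_0(\mu),\dots,d_{K-1}(\mu)$ are distinct. Hence the continuous function $d_{k+1}-d_k$ has no zero in $(0,\mu_{k+1})$. It is positive on $[\mu_{k+1},\mu_k)$, and therefore on all of $(0,\mu_k)$.

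Finally, let $\mu,\tilde\mu>0$ satisfy $N_k(\mu)=N_{k+1}(\tilde\mu)=N$. The concave function $\nu\mapsto d_{k+1}(\nu)-\nu N$ is maximal at $\tilde\mu$. Hence
\[
\cH(\psi_{k+1,\tilde\mu})=d_{k+1}(\tilde\mu)-\tilde\mu N\ge d_{k+1}(\mu)-\mu N>d_k(\mu)-\mu N=\cH(\psi_{k,\mu}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AP} A. Aftalion, F. Pacella, Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains, \emph{C. R. Math. Acad. Sci. Paris} 339 (2004), 339--344.

\bibitem{Ba} P. Bader, Variational method for the Hartree equation of the helium atom, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 82 (1978), 27--39.

\bibitem{BBL} R. Benguria, H. Brezis, E. H. Lieb, The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules, \emph{Comm. Math. Phys.} 79 (1981), 167--180.

\bibitem{BeLi} R. Benguria, E. H. Lieb, Proof of the stability of highly negative ions in the absence of the Pauli principle, \emph{Phys. Rev. Lett.} 50 (1983), 1771--1774.

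\bibitem{BL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations I, II, \emph{Arch. Ration. Mech. Anal.} 82 (1983), 313--345, 347--375.

\bibitem{Cl} D. C. Clark, A variant of the Lusternik--Schnirelman theory, \emph{Indiana Univ. Math. J.} 22 (1972), 65--74.

\bibitem{Co} C. V. Coffman, Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions, \emph{Arch. Ration. Mech. Anal.} 46 (1972), 81--95.

\bibitem{CLS} A. Cohen, Z. Li, W. Schlag, Uniqueness of excited states to $-\Delta u+u-u^3=0$ in three dimensions, \emph{Anal. PDE} 17 (2024), 1887--1906.

\bibitem{CGY} C. Cort\'azar, M. Garc\'ia-Huidobro, C. S. Yarur, On the uniqueness of sign changing bound state solutions of a semilinear equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 599--621.

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.

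\bibitem{Ha} D. R. Hartree, The wave mechanics of an atom with a non-Coulomb central field I, II, \emph{Proc. Cambridge Philos. Soc.} 24 (1928), 89--110, 111--132.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Ration. Mech. Anal.} 105 (1989), 243--266.

\bibitem{Le} M. Lewin, Existence of Hartree--Fock excited states for atoms and molecules, \emph{Lett. Math. Phys.} 108 (2018), 985--1006.

\bibitem{Li81} E. H. Lieb, Thomas--Fermi and related theories of atoms and molecules, \emph{Rev. Modern Phys.} 53 (1981), 603--641.

\bibitem{Li84} E. H. Lieb, Bound on the maximum negative ionization of atoms and molecules, \emph{Phys. Rev. A} 29 (1984), 3018--3028.

\bibitem{LS} E. H. Lieb, B. Simon, The Hartree--Fock theory for Coulomb systems, \emph{Comm. Math. Phys.} 53 (1977), 185--194.

\bibitem{Lions} P.-L. Lions, Solutions of Hartree--Fock equations for Coulomb systems, \emph{Comm. Math. Phys.} 109 (1987), 33--97.

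\bibitem{Ra} P. H. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math. 65, Amer. Math. Soc., 1986.

\bibitem{Re} M. Reeken, General theorem on bifurcation and its application to the Hartree equation of the helium atom, \emph{J. Math. Phys.} 11 (1970), 2505--2512.

\bibitem{St} C. A. Stuart, Existence theory for the Hartree equation, \emph{Arch. Ration. Mech. Anal.} 51 (1973), 60--69.

\bibitem{STW} C. A. Stuart, J. F. Toland, P. G. Williams, Excited states in the Hartree approximation for the hydrogen ion $\mathrm H^-$, \emph{Proc. Roy. Soc. London Ser. A} 388 (1983), 229--246.

\bibitem{Ta} M. Tang, Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$, \emph{Invent. Math.} 243 (2026), 245--291.

\bibitem{Wo} J. H. Wolkowisky, Existence of solutions of the Hartree equations for $N$ electrons. An application of the Schauder--Tychonoff theorem, \emph{Indiana Univ. Math. J.} 22 (1972), 551--568.

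\end{thebibliography}

\end{document}
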